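\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lall}{L_{\mathrm{all}}}
\newcommand{\Lone}{L_{\mathrm{one}}}

\title{Worst-case Lemke--Howson paths and the maximal number of Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of pivot steps that the Lemke--Howson algorithm can take on a nondegenerate $d\times d$ bimatrix game. We prove that it has exactly the same exponential growth rate as the maximal number of Nash equilibria. This remains true when the algorithm is given the best missing label. As a consequence, there are games with a unique Nash equilibrium in which every Lemke--Howson path has length at least $(1+\sqrt2)^{d-o(d)}$. The games of Savani and von Stengel give the base $1.43\ldots$ for all labels and $2.05\ldots$ for a single label. For the symmetric version of the algorithm, we show that the growth rate equals $2$.
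\end{abstract}

\section{Introduction}

Nash equilibria of two-player games are a basic tool in economics, operations research and computer science. They can be described as pairs of vertices of two polytopes whose tight inequalities are complementary. The classical method for finding such a pair is the algorithm of Lemke and Howson \cite{LH}. It starts from an artificial solution, drops one complementarity condition, called the \emph{missing label}, and follows a path of edges until the condition is restored.

How long can this path be? Morris \cite{Morris} constructed labeled polytopes on which all paths of the symmetric version of the algorithm are exponentially long. Savani and von Stengel \cite{SvS} constructed $d\times d$ bimatrix games in which the shortest Lemke--Howson path has length $\Theta(\phi^{3d/4})$ and the longest has length $\Theta(\phi^{3d/2})$, where $\phi$ is the golden ratio. The two bases are $1.43\ldots$ and $2.05\ldots$. These results show that the worst case is exponential. They leave open its growth rate, and whether a good choice of the missing label lowers this rate.

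A second extremal problem asks for the maximal number of equilibria of a nondegenerate $d\times d$ game. Up to polynomial factors, this number is at least $(1+\sqrt2)^d$ by a construction of von Stengel \cite{vS}, and at most $(3\sqrt3/2)^d$ by the Upper Bound Theorem \cite{Keiding,McMullen}. Both \cite{vS} and \cite{SvS} use dual cyclic polytopes. Ickstadt, Theobald and von Stengel \cite[Section 1.2]{ITvS} point out that this is natural, since the vertices on a Lemke--Howson path are almost equilibria. In this paper, we show that the two problems are equivalent on the exponential scale.

Let $E(m,n)$ be the maximal number of equilibria, including the artificial one, of a nondegenerate $m\times n$ game. Let $\Lone(m,n)$ be the maximal length of a Lemke--Howson path in such a game. Let $\Lall(m,n)$ be the maximum, over all such games, of the length of the \emph{shortest} of the $m+n$ Lemke--Howson paths.

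\begin{theorem}\label{thm:main}
For every $\alpha>0$, the following three limits exist and are equal:
\[
\gamma(\alpha):=\lim_{d\to\infty}E(\lceil\alpha d\rceil,d)^{1/d}
=\lim_{d\to\infty}\Lone(\lceil\alpha d\rceil,d)^{1/d}
=\lim_{d\to\infty}\Lall(\lceil\alpha d\rceil,d)^{1/d}.
\]
\end{theorem}

In particular, there are $d\times d$ games in which all Lemke--Howson paths have length at least $(1+\sqrt2)^{d-o(d)}$, where $1+\sqrt2=2.41\ldots$. Any larger base would improve von Stengel's bound on the number of equilibria exponentially. We do not determine the numerical value of $\gamma(1)$, which remains open. For unbalanced games, \(\gamma(\alpha)\) approaches the rate given by the Upper Bound Theorem (Corollary~\ref{cor:ubt}). For symmetric games, the growth rate is exactly $2$ (Theorem~\ref{thm:symmetric}).

The upper bound in Theorem~\ref{thm:main} follows from a short relabeling argument. For the lower bound, we use many copies of a game with many equilibria as the digits of a counter. There are two difficulties. First, the equilibria of a given game need not lie on a common path, and a device that steers one copy through all of them may be much larger than the copy itself. We therefore share one such device among many copies. Second, the missing label may disable any part of the construction. We divide the copies into groups that communicate only through a single parameter, so that at most one group is affected.

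Several ingredients have precedents. The counter runs through a reflected Gray code, as in the examples of Klee and Minty \cite{KM} and Murty \cite{Murty}. Using more than one copy of a construction to handle every missing label goes back to Goldberg, Papadimitriou and Savani \cite{GPS}. Spreading the cost of an expensive device over many instances is familiar from circuit complexity \cite{Uhlig}.

Section~\ref{sec:background} recalls best-response polytopes and proves the upper bound. Section~\ref{sec:zigzags} introduces zigzags and shows that their fiber products force long paths. In Section~\ref{sec:cells}, we turn the equilibria of an arbitrary game into a zigzag, and in Section~\ref{sec:controller} we realize many such zigzags in one game. Section~\ref{sec:rates} derives the growth rates and treats symmetric games.

\paragraph{Notation.}
We write $[N]=\{1,\dots,N\}$ and $a_+=\max(a,0)$, and we denote the all-ones vector by $\one$. Inequalities between vectors hold coordinatewise. For an index set $H$, we write $w_H$ for the corresponding subvector of $w$, and $M_H$ for the submatrix of $M$ with columns $M_i$, $i\in H$. Norms and distances are Euclidean.

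\section{Background on bimatrix games}\label{sec:background}

\subsection{Best-response polytopes}

An $m\times n$ \emph{game} is a pair of matrices $A,B\in\R^{m\times n}$. Its \emph{best-response polytopes} are
\[
P=\{p\in\R^m\mid p\ge0,\ B^\top p\le\one\},\qquad
Q=\{q\in\R^n\mid Aq\le\one,\ q\ge0\}.
\]
We always assume that both are bounded. This holds when all payoffs are positive. Conversely, if $P$ and $Q$ are bounded, then adding a positive constant to all payoffs changes them only by projective transformations.

We identify $p$ and $q$ with their slack vectors
\[
x=(p,\ \one-B^\top p),\qquad w=(\one-Aq,\ q)
\]
in $\R^{m+n}$, and we call the indices $i\in[m+n]$ \emph{labels}. A pair $(x,w)\in P\times Q$ is \emph{complementary at $i$} if $x_iw_i=0$. It is an \emph{equilibrium} if it is complementary at every label. The pair $p=0$, $q=0$ is the \emph{artificial equilibrium}. The other equilibria correspond, after rescaling, to the Nash equilibria of the game.

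The game is \emph{nondegenerate} if every $x\in P$ has at most $m$ zero coordinates and every $w\in Q$ has at most $n$. Nondegenerate games are dense in the space of all games.

It will be convenient to specify games by linear equations. Let $X,W\subseteq\R^N$ be affine subspaces. A nonnegative pair $(x,w)\in X\times W$ that is complementary at every label is called \emph{regular} if
\begin{itemize}
\item[(i)] $x+w>0$,
\item[(ii)] the coordinates that vanish at $x$ form an affine coordinate system on $X$, and
\item[(iii)] the coordinates that vanish at $w$ form an affine coordinate system on $W$.
\end{itemize}
Every equilibrium of a nondegenerate game is regular. The next lemma is a version of \cite[Proposition 2.1]{vS}.

\begin{lemma}\label{lem:standard}
Suppose that $X\cap\R^N_{\ge0}$ and $W\cap\R^N_{\ge0}$ are bounded and that $(x,w)$ is regular. After permuting the labels and scaling the coordinates by positive numbers, these polytopes are the best-response polytopes of a game of size $\dim X\times\dim W$ with artificial equilibrium $(x,w)$.
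\end{lemma}

\begin{proof}
Take the coordinates vanishing at $x$ as $p$, and those vanishing at $w$ as $q$. Every other coordinate is an affine function of $p$, respectively $q$, with positive constant term. Scale this term to $1$.
\end{proof}

\subsection{Lemke--Howson paths}

Fix a label $\ell$. A pair in $P\times Q$ is \emph{$\ell$-almost complementary} if it is complementary at every label other than $\ell$. In a nondegenerate game, the connected component of the artificial equilibrium in the set of such pairs is a path of edges of $P\times Q$ \cite{LH,Shapley}. Its other endpoint is an equilibrium, and none of its inner vertices is. This is the \emph{Lemke--Howson path} with missing label $\ell$. Its \emph{length} is its number of edges.

\begin{proposition}\label{prop:upper}
We have $\Lall(m,n)\le\Lone(m,n)\le(m+n)E(m,n)$.
\end{proposition}

\begin{proof}
The first inequality is clear. An inner vertex $(x,w)$ of the path with missing label $\ell$ has $x_\ell,w_\ell>0$, and it has exactly $m+n$ zero coordinates in total. Hence there is exactly one label $i\ne\ell$ with $x_i=w_i=0$.

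Fix $i$, and exchange the coordinates $i$ and $\ell$ of $Q$. Every inner vertex belonging to $i$ becomes a regular complementary pair. By Lemma~\ref{lem:standard}, these pairs are equilibria of one nondegenerate $m\times n$ game. Thus the path has at most $(m+n-1)E(m,n)$ inner vertices.
\end{proof}

The games that we construct may be degenerate. The following lemma transfers a topological property of such a game to the paths of nearby nondegenerate games. Two $\ell$-almost complementary pairs are \emph{incompatible} if there is a label $i\ne\ell$ such that $x_i>0$ at one of them and $w_i>0$ at the other. Their midpoint is then not $\ell$-almost complementary, so they cannot lie on a common edge of the path.

\begin{lemma}\label{lem:perturb}
Let $(A,B)$ be a game and $\ell$ a label. Suppose that every compact connected set of $\ell$-almost complementary pairs that contains the artificial equilibrium and some other equilibrium contains $L$ pairwise incompatible pairs. Then, in every nondegenerate game sufficiently close to $(A,B)$, the path with missing label $\ell$ has length at least $L$.
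\end{lemma}

\begin{proof}
The polyhedron $P$ is bounded if and only if $\max_j(B^\top p)_j>0$ for all $p$ in the standard simplex, and similarly for $Q$. By compactness, the polytopes of all games near $(A,B)$ are uniformly bounded.

Suppose that a sequence of nondegenerate games converges to $(A,B)$, and that their paths have length less than $L$. A subsequence of the paths converges in the Hausdorff metric to a compact connected set $\Gamma$ of $\ell$-almost complementary pairs of $(A,B)$. This set contains the artificial equilibrium. The other endpoint of each path satisfies $w_i=0$ for some $i\in[m]$, so $\Gamma$ also contains a different equilibrium.

Hence $\Gamma$ contains $L$ pairwise incompatible pairs. Incompatibility is given by strict inequalities, so the paths far enough in the subsequence contain $L$ such pairs as well. They lie on different edges, which is a contradiction.
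\end{proof}

\section{Nested zigzags}\label{sec:zigzags}

Consider a curve on which a parameter $t$ goes from $-T$ to $T$, but crosses $t=0$ several times on the way. We need only the separation properties of such a curve.

\begin{definition}\label{def:zigzag}
Let $R$ be odd, and let $j$ be a positive integer with $2j\le T$. A \emph{zigzag of level $j$ with $R$ strands} is a compact metric space $Y$ with a continuous function $t\colon Y\to[-T,T]$ that satisfies the following conditions.
\begin{itemize}
\item[(i)] The set $\{|t|\le 2j-1\}$ is a disjoint union of $R$ closed sets, called \emph{strands}. Strand number $s$ contains exactly one point $y_s$ with $t=0$.
\item[(ii)] The set $\{t\ge0\}$ is a disjoint union of the following closed sets: for each odd $s<R$, a \emph{right cap} that contains $y_s,y_{s+1}$ and lies in $\{t<2j\}$; and one further set that contains $y_R$.
\item[(iii)] The set $\{t\le0\}$ is a disjoint union of the following closed sets: for each even $s\in[R]$, a \emph{left cap} that contains $y_s,y_{s+1}$ and lies in $\{t>-2j\}$; and one further set that contains $y_1$.
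\end{itemize}
\end{definition}

Given zigzags $Y_j$ for $j$ in a finite set $J$, their \emph{fiber product} is
\[
Y_J=\Big\{\big(t,(y^j)_{j\in J}\big)\in[-T,T]\times\prod_{j\in J}Y_j\ \Big|\ t(y^j)=t\text{ for all }j\Big\}.
\]

\begin{proposition}\label{prop:gray}
For each $j\in J$, let $Y_j$ be a zigzag of level $j$ with $R$ strands. Every connected subset of $Y_J$ that meets both $\{t=-T\}$ and $\{t=T\}$ contains all $R^{|J|}$ points of $Y_J$ with $t=0$.
\end{proposition}

\begin{proof}
We identify the points with $t=0$ with the \emph{states} $s\in[R]^J$.

First, we partition $Y_J\cap\{t\ge0\}$ into \emph{right classes}. The points for which no $y^j$ lies in a right cap form one class, the \emph{right end}. It contains all points with $t=T$. For any other point, let $j$ be the smallest index such that $y^j$ lies in a right cap. Then $t<2j$, so $y^i$ lies in a strand for every $i>j$. The class of the point is specified by $j$, by the cap containing $y^j$, and by these strands. There are finitely many classes, and they are closed. We define the \emph{left classes} and the \emph{left end} in the same way.

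Form a graph whose nodes are the left and right classes, and in which each state is an edge joining its two classes. We claim that this graph is a path from the left end to the right end. For $J=\emptyset$, it is a single edge. Now add to $J$ an index larger than all previous ones. The new graph consists of $R$ copies of the old one, indexed by the strand $a$ of the new zigzag. The right ends of copies $a$ and $a+1$ are identified for odd $a<R$, and their left ends are identified for even $a$. The new left end is that of copy $1$, and the new right end is that of copy $R$. The result is again a path, which proves the claim.

Suppose that a set $\Gamma\subseteq Y_J$ meets $\{t=-T\}$ and $\{t=T\}$ but omits a state $s$. Let $F_1$ be the union of the classes that come before the edge $s$ on the path, and $F_2$ the union of those that come after it. These sets are closed, they cover $Y_J$, and they intersect only in $s$. Since $\Gamma$ meets both of them, it is disconnected.
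\end{proof}

\begin{example}
For $R=3$ and $J=\{1,2\}$, the path in the proof visits the states in the order
\[
(1,1),\ (2,1),\ (3,1),\ (3,2),\ (2,2),\ (1,2),\ (1,3),\ (2,3),\ (3,3).
\]
The inner zigzag is traversed once for each strand of the outer one.
\end{example}

\section{Zigzags from equilibria}\label{sec:cells}

In this section and the next, we fix $m,n\ge1$ and a nondegenerate $m\times n$ game with $E=E(m,n)$ equilibria. We set
\[
R=2E-1,\qquad N=m+n+3,\qquad \nu=n+1.
\]

\subsection{A memory cell}

Let $D\subseteq\R^N$ be a $\nu$-dimensional polytope of the form $\{w\ge0\mid Cw=c\}$, where $C$ has $N-\nu$ independent rows, and let $M\in\R^{\nu\times N}$. For $w\in D$, put
\[
H(w)=\{i\mid w_i=0\},\qquad K(w)=\Cone(M_i\mid i\in H(w)).
\]
We say that $w$ \emph{solves} $b\in\R^\nu$ if $b\in K(w)$. Equivalently, $Mx=b$ has a nonnegative solution that is complementary to $w$.

A solution $w$ with $H=H(w)$ is \emph{regular} if $w$ is a vertex, $|H|=\nu$, the matrix $M_H$ is invertible, and $M_H^{-1}b>0$. We fix an orientation of $\aff(D)$. The \emph{sign} of a regular solution records whether the affine isomorphism $\aff(D)\to\R^\nu$, $u\mapsto M_Hu_H$, preserves orientation. This is a form of Shapley's index \cite{Shapley}.

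\begin{lemma}\label{lem:cell}
There exist $D$ and $M$ as above, and vectors $b_0,b_*\in\R^\nu$, with the following properties.
\begin{itemize}
\item[(i)] The vector $b_0$ has exactly $R$ solutions. They are regular, and they can be listed as $v_1,\dots,v_R$ with alternating signs.
\item[(ii)] The vector $b_*$ has exactly one solution $v_*$, and it is regular.
\item[(iii)] For every $w\in D$, no nontrivial nonnegative combination of the columns $M_i$, $i\in H(w)$, vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
Write $P=\{x\ge0\mid M'x=\one\}$ with $M'=(B^\top\ \ I_n)$. Embed the prism $Q\times[0,1]$ using the two additional coordinates $u$ and $1-u$, and put
\[
M''=\begin{pmatrix}M'&0&0\\0&1&1\end{pmatrix},\qquad b_0=\one\in\R^\nu.
\]
The solutions of $b_0$ in the prism are the points for which $w$ belongs to an equilibrium and $u\in\{0,1\}$. They are regular, and the two solutions over each equilibrium have opposite signs. Thus there are $E$ solutions of each sign.

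Since $P$ is bounded, no nontrivial nonnegative combination of the columns of $M''$ vanishes. Hence some linear functional $h$ is positive on all these columns.

Choose one solution $v_0$ and let $H_0=H(v_0)$. We cut off the vertex $v_0$ by adding one coordinate and one column,
\[
w_N=\sum_{i\in H_0}w_i-\varepsilon,\qquad M_N=-\sum_{i\in H_0}M''_i,
\]
where $\varepsilon>0$ is small. This defines $D$ and $M=(M''\ \ M_N)$.

The new facet is a simplex. Its vertices have the zero sets $(H_0\setminus\{i\})\cup\{N\}$ for $i\in H_0$. Their cones, together with the former cone $K(v_0)$, are the maximal cones of a complete simplicial fan in $\R^\nu$. Since $b_0$ lies in the interior of $K(v_0)$, no point of the new facet solves $b_0$. All other points of $D$ keep their cones. We are left with $E$ solutions of one sign and $E-1$ of the other, which proves (i).

Choose $b_*$ with $h(b_*)<0$ in the interior of a maximal cone of this fan. This cone is not $K(v_0)$, and no point outside the new facet solves $b_*$. This proves (ii).

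Part (iii) follows by applying $h$ if $w_N>0$, and from linear independence if $w_N=0$.
\end{proof}

\subsection{Cancelling solutions in pairs}

We now let the right-hand side depend on $w$ and on a parameter. For a positive integer $j$, let $\theta_j\colon\R\to[-1,1]$ be the odd continuous function that is $0$ on $[0,2j-1]$, affine on $[2j-1,2j]$, and $1$ on $[2j,\infty)$.

We use Hopf's theorem in the following form \cite[Chapter 5]{Hirsch}: for $\nu\ge2$, a continuous map of degree zero from the boundary of a $\nu$-ball to $\R^\nu\setminus\{0\}$ extends continuously to a map from the ball to $\R^\nu\setminus\{0\}$.

\begin{proposition}\label{prop:field}
There exist a continuous map $\Phi\colon D\times[-1,1]\to\R^\nu$ and $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] We have $\Phi(w,0)=b_0$ and $\Phi(w,\pm1)=b_*$ for all $w\in D$.
\item[(ii)] If $\|b-b_0\|\le\delta$, the solutions of $b$ are $v_1,\dots,v_R$. If $\|b-b_*\|\le\delta$, the only solution of $b$ is $v_*$. All these solutions are regular.
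\item[(iii)] For all positive integers $j$ and all $T\ge2j$, the set
\[
Y_j=\big\{(w,t)\in D\times[-T,T]\ \big|\ \dist\big(\Phi(w,\theta_j(t)),K(w)\big)\le\delta\big\}
\]
is a zigzag of level $j$ with $R$ strands, where $y_s=(v_s,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
There are finitely many cones $K(w)$, and they are closed. By Lemma~\ref{lem:cell}, part (ii) holds for all small $\delta$.

For a map $\Psi\colon D\to\R^\nu$, call $w$ a \emph{solution of $\Psi$} if $\Psi(w)\in K(w)$. In the relative interior of $D$, the solutions are the zeros of $\Psi$. We construct $\Phi$ on $D\times[0,1]$ from two auxiliary maps.

\smallskip
\emph{Moving solutions into the interior.}
For $s<R$, put $H=H(v_s)$ and
\[
U_s=\{w\in D\mid w_H\le2\varepsilon\one\}.
\]
Choose $\varepsilon>0$ so small that these sets are pairwise disjoint, that the coordinates outside $H$ are positive on $U_s$, and that $u=w_H/\varepsilon$ identifies $U_s$ with $[0,2]^H$. Let $\bar x=M_H^{-1}b_0>0$ and $\mu=\max_{i\in H}u_i$. On $U_s$, define
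\[
\Psi_1(w)=\sum_{i\in H}\bar x_i\,g_i(u)\,M_i,\qquad
g_i(u)=\min\big(1,\ u_i-1+2(\mu-1)_+\big).
\]
Outside the sets $U_s$, put $\Psi_1=b_0$. This map is continuous, because $g_i=1$ for all $i$ when $\mu=2$.

A point of $U_s$ is a solution of $\Psi_1$ if and only if $g_i\ge0$ and $u_ig_i=0$ for all $i\in H$. If $\mu>1$, this fails for an index with $u_i=\mu$. If $\mu\le1$, then $g_i=u_i-1$, which forces $u=\one$. Thus the solutions of $\Psi_1$ are $v_R$ and the centers $o_s$ of the sets $U_s$.

Near $u=\one$, the map $g$ has the form $e\mapsto e+2(\max_ie_i)_+\one$, where $e=u-\one$. Decreasing the factor $2$ to $0$ is a homotopy to the identity that has no zeros other than $e=0$. Therefore, the local degree of $\Psi_1$ at $o_s$ is the sign of $v_s$.

\smallskip
\emph{Cancelling the interior solutions.}
The relative interior of $D$ is homeomorphic to $\R^\nu$ with $\nu\ge2$. It therefore contains pairwise disjoint closed topological balls $V_s$, one for each odd $s<R$, such that $o_s$ and $o_{s+1}$ lie in the interior of $V_s$. The signs alternate, so $\Psi_1$ has degree zero on the boundary of $V_s$. By Hopf's theorem, there is a continuous map $\Psi_2$ that has no zeros in these balls and equals $\Psi_1$ outside them. Its only solution is $v_R$.

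\smallskip
\emph{Separating the solution set.}
Let $\Phi(\cdot,\theta)$ interpolate piecewise linearly between $b_0,\Psi_1,\Psi_2,b_*$ at $\theta=0,\frac13,\frac23,1$. For $\delta\ge0$, put
\[
Z_\delta=\{(w,\theta)\in D\times[0,1]\mid\dist(\Phi(w,\theta),K(w))\le\delta\}.
\]
Since $K(w')\subseteq K(w)$ for $w'$ near $w$, the distance in this definition is lower semicontinuous. Hence the sets $Z_\delta$ are compact.

Intersect $Z_0$ with the sets
\[
\big((U_s\cup U_{s+1})\times[0,\tfrac13]\big)\cup\big(V_s\times[\tfrac13,\tfrac23]\big),\qquad s<R\text{ odd},
\]
and with the set
\[
\big(\{v_R\}\times[0,\tfrac23]\big)\cup\big(D\times[\tfrac23,1]\big).
\]
By the description of the solutions of $\Psi_1$ and $\Psi_2$, this partitions $Z_0$ into compact pieces. Only the last piece meets $\{\theta=1\}$.

Choose pairwise disjoint open neighborhoods of the pieces, again such that only the last one meets $\{\theta=1\}$. The sets $Z_\delta$ decrease to $Z_0$, so these neighborhoods cover $Z_\delta$ for all small $\delta>0$. They then partition $Z_\delta$ into closed sets. Pulling this partition back by $(w,t)\mapsto(w,\theta_j(t))$ gives condition (ii) of Definition~\ref{def:zigzag}.

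On $D\times[-1,0]$, we use the same construction, keeping $v_1$ and pairing $v_s$ with $v_{s+1}$ for even $s$. This gives condition (iii) of the definition. Finally, by part (ii) of the proposition, $Y_j\cap\{|t|\le2j-1\}$ is the union of the sets $\{v_s\}\times[1-2j,2j-1]$. These are the strands.
\end{proof}

\section{Long paths via shared controllers}\label{sec:controller}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:construction}
For all $m,n\ge1$, there is a positive integer $r$ with the following property. Let $k$ be a positive multiple of $r$, and let $m'>k(m+8)$ and $n'>k(n+8)$ be integers. Then there is a nondegenerate $m'\times n'$ game with a unique Nash equilibrium in which every Lemke--Howson path has length at least
\[
\big(2E(m,n)-1\big)^{k-r}.
\]
\end{theorem}

We first choose the constants. Extend $\Phi$ to $\R^N\times\R$ by composing it with the nearest-point projection onto $D\times[-1,1]$. The extension is bounded and uniformly continuous. Choose $\eta>0$ such that
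\begin{equation}\label{eq:modulus}
\|z-z'\|\le3\eta\quad\Longrightarrow\quad\|\Phi(z)-\Phi(z')\|\le\delta.
\end{equation}
Let $\mathcal A_0$ be a finite set such that every point of $D\times[-1,1]$ is within distance $\eta$ of $\mathcal A_0$, and put $r=|\mathcal A_0|$. Choose $\sigma\in(0,1]$ and $\rho>0$ with
\begin{equation}\label{eq:scales}
r\sigma\max_{w\in D}\|w\|\le\eta,\qquad \sup\|\Phi\|\le\rho\delta.
\end{equation}
Finally, set
\[
z_\pm=\big((1+(r-1)\sigma)v_*,\ \pm1\big),\qquad
\mathcal A=\mathcal A_0\cup\{z_-,z_+\},\qquad T=2k+1.
\]

\subsection{The equations of a group}

Divide $[k]$ into \emph{groups} of $r$ consecutive integers. To each group $G$, we attach its own labels, together with affine equations in $x$ and affine equations in $(w,t)$. Different groups share only the variable $t$. The labels are of three kinds.

\smallskip
\emph{The clock.}
Let $\Lambda=\{\pm(2j-1),\pm2j\mid j\in G\}$. For each $\tau\in\Lambda$, there are two labels $\tau^+,\tau^-$ with equations
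\begin{equation}\label{eq:clock}
x_{\tau^+}+x_{\tau^-}=1,\qquad w_{\tau^+}-w_{\tau^-}=t-\tau.
\end{equation}
A nonnegative complementary solution of \eqref{eq:clock} has $w_{\tau^+}=(t-\tau)_+$. Moreover, $x_{\tau^-}=1$ if $t>\tau$, and $x_{\tau^-}=0$ if $t<\tau$.

Given values on $\Lambda$, consider their piecewise linear interpolation, extended by constants outside the convex hull of $\Lambda$. It is an affine function of the terms $(t-\tau)_+$. Replacing these terms by $w_{\tau^+}$, we regard it as an affine function of $w$. In this way we define:
\begin{itemize}
\item for $j\in G$, the function $\sigma_j$ with value $1$ at $\pm(2j-1),\pm2j$ and value $\sigma$ at the other points of $\Lambda$;
\item the function $\theta$ with value $0$ at $\pm(2j-1)$ and value $\pm1$ at $\pm2j$, for every $j\in G$.
\end{itemize}
We also use the linear functions
\[
\xi_j=x_{(1-2j)^-}-x_{(2j-1)^-},\qquad \xi_j^*=x_{(-2j)^+}+x_{(2j)^-}.
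\]
On nonnegative complementary solutions, $\xi_j$ and $\xi_j^*$ are the indicator functions of $\{|t|<2j-1\}$ and $\{|t|>2j\}$, except that they take values in $[0,1]$ on the boundaries of these sets.

\smallskip
\emph{The cells.}
For each $j\in G$, there are $N$ labels with variables $x^j,w^j\in\R^N$ and equations
\begin{equation}\label{eq:cell}
Cw^j=\sigma_jc,\qquad Mx^j=\beta+\rho\,(\xi_jb_0+\xi_j^*b_*),
\end{equation}
where $\beta$ is defined next.

\smallskip
\emph{The controller.}
There is one label for each $a\in\mathcal A$. Put
\[
z=\Big(\sum_{j\in G}w^j,\ \theta\Big),\qquad \beta=\sum_{a\in\mathcal A}x_a\Phi(a).
\]
The equations are
\begin{equation}\label{eq:controller}
\sum_{a\in\mathcal A}x_a=1,\qquad w_a-w_{a'}=\|z-a\|^2-\|z-a'\|^2\quad(a,a'\in\mathcal A).
\end{equation}
They are affine, since $\|z\|^2$ cancels. In a nonnegative complementary solution, some $w_a$ vanishes. Hence $x_a>0$ only if $a$ is a point of $\mathcal A$ nearest to $z$.

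\smallskip
By a \emph{solution of the group}, we mean a solution of \eqref{eq:clock}--\eqref{eq:controller} with $x,w\ge0$ and $|t|\le T$ that is complementary at all labels of the group. The factors $\sigma$ and $\rho$ ensure that the controller reads and drives only one cell at a time.

\begin{lemma}\label{lem:group}
The solutions of a group $G$ have the following properties.
\begin{itemize}
\item[(i)] For every $j\in G$, we have $(w^j/\sigma_j,\,t)\in Y_j$. If $t=0$, then $w^j/\sigma_j$ is one of the vertices $v_s$, and $x^j$ is positive on $H(v_s)$.
\item[(ii)] The set of solutions is bounded.
\item[(iii)] For each $t$ with $2k<|t|\le T$, there is exactly one solution. It is regular for the equations with this fixed value of $t$, and its zero pattern depends only on the sign of $t$.
\end{itemize}
Moreover, for fixed $t$, the equations define affine spaces of dimension at most $r(m+8)$ in $x$ and at most $r(n+8)$ in $w$.
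\end{lemma}

\begin{proof}
(i) On solutions, $\sigma\le\sigma_j\le1$. Therefore, $\hat w^j:=w^j/\sigma_j$ lies in $D$, and complementarity gives $Mx^j\in K(\hat w^j)$. Put $z_j=(\hat w^j,\theta_j(t))$. It suffices to show that a positive multiple of $Mx^j$ is within distance $\delta$ of $\Phi(z_j)$.

If $|t|<2j-1$ or $|t|>2j$, then $Mx^j=\beta+\rho\Phi(z_j)$ by Proposition~\ref{prop:field}(i). We divide by $\rho$ and use \eqref{eq:scales}.

Now let $2j-1\le|t|\le2j$. Then $\theta=\theta_j(t)$, $\sigma_j=1$, and $\sigma_i=\sigma$ for $i\ne j$. By \eqref{eq:scales}, we have $\|z-z_j\|\le\eta$. A point of $\mathcal A$ nearest to $z$ is thus within distance $2\eta$ of $z$, and within distance $3\eta$ of $z_j$. From \eqref{eq:modulus}, we get $\|\beta-\Phi(z_j)\|\le\delta$.

The term $\rho(\xi_jb_0+\xi_j^*b_*)$ vanishes unless $|t|\in\{2j-1,2j\}$. In either case, it equals $\lambda\Phi(z_j)$ for some $\lambda\ge0$. We divide $Mx^j$ by $1+\lambda$.

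For $t=0$, the vector $Mx^j/\rho$ is within distance $\delta$ of $b_0$. The second claim follows from Proposition~\ref{prop:field}(ii).

(ii) The clock variables and the vectors $w^j$ are bounded. Hence so are $z$, the controller variables, and the vectors $Mx^j$. By Lemma~\ref{lem:cell}(iii), the norm $\|x^j\|$ is bounded by a constant multiple of $\|Mx^j\|$.

(iii) The clock has a unique solution, in which exactly one variable of each label vanishes. The vector $Mx^j/\rho$ is within distance $\delta$ of $b_*$. Hence $\hat w^j=v_*$ for all $j$, and $z=z_\pm$ according to the sign of $t$.

Since $z_\pm\in\mathcal A$, the controller has $x_a=1$ and $w_a=0$ for $a=z_\pm$, and $x_a=0$ and $w_a>0$ for all other $a$. This determines $\beta$, and then $x^j$, which is positive on $H(v_*)$. Conversely, these values form a solution.

For regularity, prescribe arbitrary values for the coordinates that vanish at this solution. The equations in $x$ can be solved uniquely in the order clock, controller, cells, because $M_{H(v_*)}$ is invertible. The equations in $w$ can be solved uniquely in the order clock, cells, controller, because $v_*$ is a vertex with exactly $\nu$ zero coordinates.

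The same order gives the dimensions. For $x$, the dimension is
\[
4r+(|\mathcal A|-1)+r(m+2)\le r(m+8),
\]
and for $w$ it is $4r+r(n+1)+1\le r(n+8)$.
\end{proof}

\subsection{Combining the groups}

We now tie $t$ to the other variables in such a way that every Lemke--Howson path has to move it from $-T$ to $T$.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Take the labels and equations of all $k/r$ groups. Add dummy labels with the single equation $w_i=1$, and dummy labels with the single equation $x_i=1$, until the dimensions for fixed $t$ are $m'-1$ and $n'-1$. Parts (ii) and (iii) of Lemma~\ref{lem:group} hold for this combined system.

Let $p_1,\dots,p_{m'-1}$ and $q_1,\dots,q_{n'-1}$ be the coordinates of $x$ and of $w$ that vanish at the solution with $t=-T$. The $p_i$ are affine coordinates for the equations in $x$. The $q_i$ together with $t$ are affine coordinates for the equations in $(w,t)$. Choose $\kappa>0$ larger than both $\sum_{i\ge1}p_i$ and $\sum_{i\ge1}q_i$ on all solutions of the combined system.

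We add two new variables $p_0,q_0$ and two labels $\mathrm a,\mathrm b$, and we impose
\[
t=-T+\frac1\kappa\sum_{i\ge0}q_i,\qquad
x_{\mathrm a}=\kappa-\sum_{i\ge0}p_i,\quad w_{\mathrm a}=q_0,\qquad
x_{\mathrm b}=p_0,\quad w_{\mathrm b}=T-t.
\]
The inequalities $x\ge0$ and $w\ge0$ now define two bounded polytopes, and they imply $|t|\le T$. The pair $p=0$, $q=0$ is regular. By Lemma~\ref{lem:standard}, we obtain an $m'\times n'$ game with this pair as its artificial equilibrium.

\smallskip
\emph{The equilibria.}
Every equilibrium restricts to a solution of the combined system. Suppose first that $q_0=0$. Then $t<-T+1=-2k$, and Lemma~\ref{lem:group}(iii) gives $p_i=0$ and $q_i=0$ for $i\ge1$. Thus $t=-T$, so $w_{\mathrm b}>0$ and $p_0=0$. This is the artificial equilibrium.

Suppose next that $q_0>0$. Then $x_{\mathrm a}=0$, hence $p_0>0$, and therefore $t=T$. By Lemma~\ref{lem:group}(iii), there is exactly one such equilibrium. It is regular, because $x_{\mathrm a}$ and $w_{\mathrm b}$ can replace $p_0$ and $t$ as affine coordinates.

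\smallskip
\emph{The paths.}
Let $\ell$ be any label. Let $\Gamma$ be a compact connected set of $\ell$-almost complementary pairs that contains both equilibria. Let $J\subseteq[k]$ be the union of the groups to which the label $\ell$ does not belong. Then $|J|\ge k-r$.

Every point of $\Gamma$ restricts to a solution of each of these groups. By Lemma~\ref{lem:group}(i), we get a continuous map
\[
\Gamma\longrightarrow Y_J,\qquad (x,w)\longmapsto\big(t,\ (w^j/\sigma_j,\,t)_{j\in J}\big).
\]
Its image meets $\{t=-T\}$ and $\{t=T\}$. By Proposition~\ref{prop:gray}, for every $s\in[R]^J$ there is a point of $\Gamma$ with $t=0$ and $w^j/\sigma_j=v_{s_j}$ for all $j\in J$.

These points are pairwise incompatible. Indeed, if $s_j\ne s'_j$, choose $i\in H(v_{s_j})\setminus H(v_{s'_j})$. Then $x^j_i>0$ at the point for $s$, and $w^j_i>0$ at the point for $s'$.

We apply Lemma~\ref{lem:perturb} to each of the finitely many labels. It follows that in every sufficiently close nondegenerate game, all Lemke--Howson paths have length at least $R^{k-r}$.

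\smallskip
\emph{Uniqueness.}
By compactness, every equilibrium of a sufficiently close game lies near one of the two regular equilibria found above. It then has the same zero pattern, and this pattern determines it. Hence the perturbed game has exactly one Nash equilibrium.
\end{proof}

\begin{remark}
The proof uses no information about the group that contains the missing label. The number $r$ depends on the modulus of continuity of $\Phi$, which we have not estimated. For this reason, the term $o(d)$ in Corollary~\ref{cor:square} is not explicit.
\end{remark}

\section{Applications to growth rates}\label{sec:rates}

\subsection{Bimatrix games}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m_d=\lceil\alpha d\rceil$ and $\gamma=\limsup_dE(m_d,d)^{1/d}$. This number is finite, since an equilibrium of a nondegenerate game is determined by its zero pattern.

Fix $e\ge1$ and apply Theorem~\ref{thm:construction} with $(m,n)=(m_e,e)$. For large $d$, let $k$ be the largest multiple of $r$ with $k(m_e+8)<m_d$ and $k(e+8)<d$. As $d\to\infty$,
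\[
\frac{k-r}{d}\longrightarrow\frac1{e'},\qquad\text{where }e'=\max\Big(\frac{m_e+8}{\alpha},\ e+8\Big).
\]
Therefore, $\liminf_d\Lall(m_d,d)^{1/d}\ge E(m_e,e)^{1/e'}$. Since $e'/e\to1$ as $e\to\infty$, we obtain
\[
\liminf_{d\to\infty}\Lall(m_d,d)^{1/d}\ge\gamma.
\]
Together with Proposition~\ref{prop:upper}, this shows that all three sequences converge to $\gamma$.
\end{proof}

To obtain numerical bounds, we recall two known estimates. Let $U(m,n)$ be the maximal number of vertices of an $n$-polytope with $m+n$ facets. By \cite{Keiding,McMullen},
\begin{equation}\label{eq:ubt}
E(m,2a)\le U(m,2a)=\binom{a+m}{a}+\binom{a+m-1}{a-1}.
\end{equation}
The construction of \cite{vS}, extended to non-square games in \cite{ITvS}, gives the Delannoy numbers as a lower bound:
\begin{equation}\label{eq:delannoy}
E(2b,2a)\ge\sum_{i\ge0}2^i\binom ai\binom bi.
\end{equation}
Indeed, the right-hand side counts the concatenations of the words $00$, $11$ and $0110$ with $2b$ ones and $2a$ zeros. Each of them satisfies Gale's evenness condition. So does its complement, after positions $2i-1$ and $2i$ are exchanged for all $i$. These words therefore give complementary vertex pairs of two suitably labeled dual cyclic polytopes, and Lemma~\ref{lem:standard} applies.

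\begin{corollary}\label{cor:square}
We have $1+\sqrt2\le\gamma(1)\le3\sqrt3/2$. There are nondegenerate $d\times d$ games with a unique Nash equilibrium in which every Lemke--Howson path has length at least $(1+\sqrt2)^{d-o(d)}$.
\end{corollary}

\begin{proof}
Take $m=2a$ in \eqref{eq:ubt} and $b=a$ in \eqref{eq:delannoy}. The central Delannoy numbers grow like $(1+\sqrt2)^{2a-o(a)}$, and $\binom{3a}{a}=(27/4)^{a-o(a)}$. The games used in the proof of Theorem~\ref{thm:main} have a unique Nash equilibrium.
\end{proof}

For unbalanced games, the shortest Lemke--Howson path can have nearly the growth rate of the maximal number of vertices of a best-response polytope.

\begin{corollary}\label{cor:ubt}
Let $\alpha\ge2$ be an integer and $u(\alpha)=\lim_{a\to\infty}U(2\alpha a,2a)^{1/(2a)}$. Then
\[
\sqrt{1-1/\alpha}\ \,u(\alpha)\le\gamma(\alpha)\le u(\alpha).
\]
\end{corollary}

\begin{proof}
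The upper bound is \eqref{eq:ubt}. For $b=\alpha a$, the term $i=a$ in \eqref{eq:delannoy} gives
\[
\frac{E(2b,2a)}{U(2b,2a)}\ge\frac{2^a\binom ba}{2\binom{a+2b}{a}}
=\frac12\prod_{i=0}^{a-1}\frac{2b-2i}{2b+a-i}\ge\frac12\Big(1-\frac1\alpha\Big)^a.\qedhere
\]
\end{proof}

\subsection{Symmetric games}

For a symmetric $d\times d$ game $(A,A^\top)$, the symmetric version of the algorithm works on the single polytope
\[
\{x\in\R^d\mid x\ge0,\ w:=\one-Ax\ge0\},
\]
which we assume to be bounded. There are $d$ labels. Nondegeneracy here means that at most $d$ of the $2d$ coordinates of $(x,w)$ vanish at any point. The path with missing label $\ell$ starts at $x=0$ and consists of points with $x_iw_i=0$ for all $i\ne\ell$. This is the setting of Morris \cite{Morris}. Lemma~\ref{lem:perturb} holds for these paths with the same proof.

Since the equations may now mix $x$ and $w$, no controller is needed. We use repeated folding, which also underlies Murty's example of a single long complementary path \cite{Murty}.

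\begin{theorem}\label{thm:symmetric}
In a nondegenerate symmetric $d\times d$ game, every symmetric Lemke--Howson path has length at most $d\,2^d$. There are such games in which all $d$ paths have length at least $2^{d-O(\sqrt d)}$.
\end{theorem}

\begin{proof}
An inner vertex of a path is determined by the label $i$ with $x_i=w_i=0$ and by one binary choice for each of $d-2$ further labels. This gives the upper bound.

For the lower bound, let $h\ge2$ and $d>k(h+1)$, and put $T=2k+1$. For each $j\in[k]$, we form a block with its own labels $0,\dots,h$. Put $f_0=\frac54+x_0$, and define recursively, for $i\in[h]$,
\[
w_i=x_i+\epsilon_i\,(f_{i-1}-2^{h-i}),\qquad f_i=x_i+w_i.
\]
Here, the signs $\epsilon_i\in\{\pm1\}$ are chosen such that $w_i>0$ at $x=0$. This is possible because no $f_i$ is an integer at $x=0$. Finally, set
\[
w_0=\big(2j-\tfrac12\big)(2f_h-1)-t.
\]

On nonnegative complementary solutions, $f_i=|f_{i-1}-2^{h-i}|$, and $x_0$ determines $x_1,\dots,x_h$. As a function of $f_0\in[1,2^h-1]$, the value $f_h$ is the distance to the nearest odd integer. Beyond this interval, it increases with slope $1$.

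Hence the solutions with $|t|\le T$ form an arc. It starts with $x_0=0$ and $t=-T$, turns alternately at $t=\pm(2j-\frac12)$, and ends at $t=T$. This is a zigzag of level $j$ with $2^h-1$ strands. For $t<-2k$, the only solution is $x=0$.

At $t=0$, we have $f_h=\frac12$, so none of the numbers $f_{i-1}-2^{h-i}$ vanishes. Their signs determine $f_0$. Thus the solutions with $t=0$ are pairwise incompatible.

Combine the $k$ blocks. Add dummy labels with $w_i=1$, and one more label $*$, to obtain $d$ labels in total. Let $\kappa>0$ exceed $\sum_{i\ne*}x_i$ on all solutions of the blocks and dummy labels with $|t|\le T$. Impose
\[
t=-T+\frac1\kappa\sum_ix_i,\qquad w_*=T-t.
\]
After scaling the coordinates $w_i$, this defines a symmetric game with a bounded polytope.

A complementary point with $x_*=0$ has $t<-2k$, so it is the point $x=0$. Every other complementary point has $t=T$. The missing label belongs to at most one block. We apply Proposition~\ref{prop:gray} to the other blocks and then use Lemma~\ref{lem:perturb}. In every sufficiently close nondegenerate symmetric game, all paths have length at least $(2^h-1)^{k-1}$.

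The choice $h=\lceil\sqrt d\,\rceil$ and $k=\lfloor(d-1)/(h+1)\rfloor$ gives the lower bound.
\end{proof}

\end{document}
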